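\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\sY}{\mathsf Y}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\vr}{\varrho}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\sq}{\hfill$\square$\smallskip}

\begin{document}
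\title[DAHA-Jones polynomials and the color]
{DAHA-Jones polynomials as functions of the color}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how DAHA-Jones polynomials depend on the color, for all
reduced root systems and all iterated torus knots. They have
cyclotomic expansions of Habiro type over the ring of quantum
integer-valued polynomials in $t$. In the simply-laced case, and
along integral lines of parameters in general, any finite set of
colors is interpolated over this ring by one Weyl-invariant Laurent
polynomial. No smaller ring suffices even for the trefoil. For
$t=q^k$ with integral $k\le 0$, one polynomial serves all colors; it
deforms a product of Alexander polynomials. We also prove the
Melvin-Morton-Rozansky loop expansion for arbitrary $k$, and extend
Cherednik's evaluation theorem from $q=1$ to all roots of unity.
\end{abstract}

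\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{\sc Introduction}
Cherednik \cite{Ch2} attached a {\em DAHA-Jones polynomial\,} to a
torus knot, a reduced root system and a dominant weight $b$, the
color. The main result of \cite{Ch3}, Theorem 1.2, has three parts.
Polynomiality concerns one color at a time, Color Exchange identifies
two colors at special parameters, and Evaluation describes all colors
at $q=1$. They were extended to iterated torus knots in \cite{ChD}.
Taking polynomiality as known, we show how all colors fit together.
The results are collected in Theorem \ref{MAIN}.
\smallskip

{\sf Interpolation.}
Let $J_K(b)$ be the DAHA-Jones polynomial with zero framing, and
$t=q^k$. Color exchange says that $J_K(b)$ depends only on the Weyl
orbit of the point $q^{b+\rho_k}$. We prove formulas
$J_K(b)=F(q^{b+\rho_k})$ with an invariant Laurent polynomial $F$,
valid for any finite set of colors, and we find the exact ring of
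coefficients. Such a formula gives color exchange with multiplicities,
in any characteristic, and at roots of unity when $t$ is a power of
$q$. At other roots of unity color exchange can fail; see
Section \ref{sec:ex}.

The method is to begin with {\em negative\,} integers $k$. There one
$F$ serves all colors, and it deforms
$\prod_{\al>0}\Delta_K(X_\al)^{-k_\al}$, where $\Delta_K$ is the
Alexander polynomial. We construct it from the Baker-Akhiezer
functions of \cite{Cha,CE}. Continuation in $k$ then gives the
cyclotomic expansion and the loop expansion. A separate argument gives
the factorization at all roots of unity.
\smallskip

{\sf Earlier work.}
For $k=1$, the polynomials $J_K$ are the quantum group invariants in
type $A$ \cite{MS}; see \cite{Ch2,ChD} for the general conjecture. The
models for our statements come from these invariants. Cyclotomic
expansions are due to Habiro \cite{Ha}. See \cite{HL} for integrality
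for simple Lie algebras, and \cite{BG,FZ} for symmetric and
nonsymmetric interpolation in type $A$. The loop expansion is due to
Rozansky \cite{Ro}; its leading term is the Melvin-Morton-Rozansky
conjecture, proved in \cite{BNG}. Factorizations at roots of unity
appear in \cite{KM} for HOMFLYPT polynomials and in \cite{DM} for
Macdonald polynomials of type $A$.

For refined invariants, expansions in symmetric colors are discussed
in \cite{BJS} and the references there. A different deformation in
rank one is treated in \cite{BGS}. The proofs of Habiro and Rozansky
use the $R$-matrix, which has no known counterpart for general $k$.
\smallskip

One natural case remains open here. With two root lengths, the
{\em invariant\,} interpolation is proved along all integral lines in
the plane of $(k_{\rm sht},k_{\rm lng})$, but not for two independent
indeterminates. The other parts of the theorem have no such
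restriction.

\section{\sc DAHA-Jones polynomials}
\subsection{\bf Root systems}
We mainly use the notation of \cite{Ch3}. Let $R\subset\R^n$ be a
reduced irreducible root system with Weyl group $W$, longest element
$w_0$, simple roots $\al_i$, fundamental weights $\om_i$, and lattices
$Q\subset P$. Put $Q_+=\sum\Z_+\al_i$ and $P_+=\sum\Z_+\om_i$, where
$\Z_+=\Z_{\ge0}$. Write $b=\sum b_i\om_i$ and $a^2=(a,a)$. Short roots
have $\al^2=2$. Set
$$
\nu_\al=\al^2/2,\quad q_\al=q^{\nu_\al},\quad t_\al=q_\al^{k_\al},
\quad \rho_k=\tfrac12\sum_{\al>0}k_\al\al,\quad \rho=\sum\om_i .
$$
The parameters depend only on $\nu=\nu_\al$ and are also written
$q_\nu,t_\nu,k_\nu$; $q_i=q_{\al_i}$. Unless they are specialized,
$q$ and $t_\nu$ are independent, and $q^{(a,\rho_k)}$ means
$\prod_{\al>0}t_\al^{(a,\al^\vee)/2}$.

Let $\Z_q=\Z[q^{\pm1}]$. Adjoining $t_\nu^{\pm1/2}$ and all
$q^{(a,b)/2}$, $a,b\in P$, gives the ring $\Z_{q,t}$. A bar denotes
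the inversion of $q$ and $t_\nu$. Group algebras of lattices have the
basis $X_a=q^{(a,z)}$, and $f(q^\la)$ is the value of $f$ at $z=\la$.
Let
$$
\cA=\Z_{q,t}[P]^W,\qquad (\Ga_af)(z)=f(z-a),\qquad
\sY_a=q^{(a,\rho_k)}\Ga_a .
$$

\subsection{\bf Macdonald polynomials and operators}
We need the following standard facts about the double affine Hecke
algebra, with its generators $X_a,Y_a,T_i$ and automorphisms
$\tau_\pm$. See \cite[Ch.~3]{Ch1}, \cite[Ch.~4, 5]{Mac}, \cite{LS} and
\cite[Section 1]{Ch3}.
\smallskip

(D1) Let $P_b$, $b\in P_+$, be the monic Macdonald polynomials and
$P_b^\circ=P_b/P_b(q^{\rho_k})$. Both are bar-invariant. Localize
$\Z_q[t_\nu^{\pm1}]$ at the binomials $1-q^j\prod t_\nu^{l_\nu}$,
where the $l_\nu\ge0$ are not all zero. This ring contains the
coefficients of $P_b$, and $q^{(b,\rho_k)}P_b(q^{\rho_k})$ is a unit
in it.

(D2) The elements commuting with $T_1,\dots,T_n$ act in $\cA$ by
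$W$-invariant difference operators. Their coefficients lie in
$\Z_{q,t}[P]$ localized at the $1-q_\al^jX_\al$. The algebra $\cS$ of
these operators contains $f=f(X)$ and $f(Y)$ for $f\in\cA$, and
$f(Y^{-1})P_b=f(q^{b+\rho_k})P_b$. If
$f(Y^{-1})=\sum_a c_a(X)\Ga_{-a}$, then
\begin{equation}\label{pieri}
fP_b^\circ=\sum_a c_a(q^{b+\rho_k})P^\circ_{b+a},\qquad
c_a(q^{b+\rho_k})=0\ \hbox{ if } b+a\notin P_+ .
\end{equation}

(D3) Expansion in the $X_{\al_i}$ gives
$f(Y)=f(\sY)+\sum_{0\ne\be\in Q_+}X_\be f_\be(\sY)$. For the orbit sum
$f=\mathsf m_\rho$, only the $\sY_a$ with $\rho\pm a\in Q_+$ occur,
and the coefficient of $\sY_{-\rho}$ is
$\prod_{\al>0}(t_\al X_\al;q_\al)_{(\rho,\al^\vee)}/
(X_\al;q_\al)_{(\rho,\al^\vee)}$.

(D4) The automorphisms $\tau_+$ and $\tau_-$ act in $\cS$ as the
conjugations by $q^{z^2/2}$ and by $\nabla$, where
$$
\nabla P_b=g_b^{-1}P_b,\qquad g_b=q^{b^2/2+(b,\rho_k)} .
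$$
One has $\tau_+(f(Y))=\tau_-(f(X))$. The matrices of $\tau_+,\tau_-$
are
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.
If the matrix of a word $\gamma$ in $\tau_\pm^{\pm1}$ has first column
$(r,s)$, then $f^{r,s}=\gamma(f)$ depends only on $f\in\cA$ and $r,s$.
Also $\overline{f^{r,s}(1)}=\bar f^{\,r,-s}(1)$.

\subsection{\bf Iterated torus knots}
Such a knot is obtained from the unknot $\bigcirc$ by a sequence of
cablings, which we fix. Let $K$ be the $(r,s)$-cable of $K'$, with
$r>0$ strands, $s\neq0$ and $\gcd(r,s)=1$. Define linear functionals
on symmetric polynomials by
\begin{equation}\label{defJ}
\cJ_\bigcirc(f)=f(q^{\rho_k}),\qquad
\cJ_K(P_b)=g_b^{rs}\,\cJ_{K'}\bigl(P_b^{r,s}(1)\bigr),
\end{equation}
and put $J_K(b)=J_K^R(b\,;q,t)=\cJ_K(P_b^\circ)$.

For a torus knot, $J_K(b)=g_b^{rs}J\!D_{r,s}(b)$ in the notation of
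\cite{Ch3}. In general $J_K(b)$ is $g_b^{rs}$ times the polynomial of
\cite{ChD}; the identity $f^{r,s+jr}(1)=\nabla^jf^{r,s}(1)$ converts
cabling parameters into the Newton pairs used there. By
\cite[Theorem 1.2(i)]{Ch3} and \cite[Section 2]{ChD}, $J_K(b)$ is a
Laurent polynomial in fractional powers of $q,t_\nu$.

Changing all the signs of the $s$ gives the mirror image $\bar K$, and
$J_{\bar K}(b)=\overline{J_K(b)}$. So in inductions on the number of
cablings we will be able to assume $s>0$. The Alexander polynomial is
normalized by $\Delta_K(x)=\Delta_K(x^{-1})$ and $\Delta_K(1)=1$. One
has $\Delta_{\bar K}=\Delta_K$ and, for $s>0$,
\begin{equation}\label{alex}
\Delta_K(x)=x^{-(r-1)(s-1)/2}\,
\frac{(1-x)(1-x^{rs})}{(1-x^r)(1-x^s)}\,\Delta_{K'}(x^r).
\end{equation}

\subsection{\bf The main theorem}
Let $\B$ be the ring of all $f\in\Q(q)[t_\nu^{\pm1}]$ whose values at
$t_\nu=q_\nu^{k_\nu}$ lie in $\Z_q$ for all $k_\nu\in\Z$. These are
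the quantum integer-valued polynomials; see \cite{HH}. Let $\B_1$ be
the same ring for one variable $t=q^k$. Thus $\B=\B_1$ in the
simply-laced case.

\begin{lemma}\label{BLEM}
The ring $\B$ is generated over $\Z_q[t_\nu^{\pm1}]$ by the elements
$(t_\nu;q_\nu)_j/(q_\nu;q_\nu)_j$. Let $\mathfrak a\subset\Z_q$ be an
ideal. If the values of $f\in\Q(q)[t_\nu^{\pm1}]$ lie in $\mathfrak a$
whenever all $k_\nu\ll0$, then $f\in\mathfrak a\B$.
\end{lemma}
{\it Proof.} Multiply $f$ by powers of $t_\nu$ and expand it in the
elements
$\prod_\nu(q_\nu^Mt_\nu;q_\nu)_{j_\nu}/(q_\nu;q_\nu)_{j_\nu}$ of $\B$.
Their values at $k_\nu=-M-i_\nu$, $i_\nu\ge0$, form a triangular
matrix with units of $\Z_q$ on the diagonal. Take $M=0$ for the first
claim and $M\gg0$ for the second. \sq

\begin{theorem}\label{MAIN}
Let $K$ be any iterated torus knot.

(i) {\sf Cyclotomic expansion.} There are unique $H_c\in\B$,
$c\in P_+$, such that for all $b\in P_+$
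\begin{equation}\label{newton}
J_K(b)=\sum_{c\in P_+}H_c\,\prod_{i=1}^n\,\prod_{j=0}^{c_i-1}
\bigl(q_i^{b_i}-q_i^{\,j}\bigr).
\end{equation}

(ii) {\sf Invariant interpolation.} Let $S\subset P_+$ be finite. If
$R$ is simply-laced, there is $F\in\B[Q]^W$ such that
\begin{equation}\label{interp}
J_K(b)=F(q^{b+\rho_k})\quad\hbox{for all } b\in S.
\end{equation}
For any $R$, this holds with $F\in\B_1[Q]^W$ after any substitution
$k_\nu=p_\nu k+p'_\nu$, where $p_\nu,p'_\nu\in\Z$. For integral
$k_\nu$ it holds with $F\in\Z_q[Q]^W$.

(iii) {\sf Polynomiality in the color.} If all $k_\nu\in-\Z_+$, then
one $F\in\Z_q[Q]^W$ satisfies (\ref{interp}) for all $b\in P_+$, and
$$
F|_{q=1}=\prod_{\al>0}\Delta_K(X_\al)^{-k_\al}.
$$

(iv) {\sf Loop expansion.} There are $\cP_j\in\Q[k_\nu][Q]^W$ of
degree at most $2j$ in the $k_\nu$, with $\cP_0=1$, such that for
$q=e^h$ and all $b\in P_+$
\begin{equation}\label{loop}
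J_K(b)=\sum_{j\ge0}\frac{h^j\,\cP_j(X)}
{\prod_{\al>0}\Delta_K(X_\al)^{k_\al+2j}}\,\Big|_{X=q^{b+\rho_k}}
\quad\hbox{in } \Q[k_\nu][[h]].
\end{equation}

(v) {\sf Evaluation at roots of unity.} Let $\zeta\in\C$ be a root of
unity and $N_\al$ the order of $\zeta^{\nu_\al}$. Give the root system
$R^*=\{N_\al\al\}$ the parameters $t^*=\{t_\al^{N_\al}\}$. Its weight
lattice is $P^*=\oplus\,\Z N_{\al_i}\om_i$. For $b\in P_+$ and
$c\in P^*_+$,
\begin{equation}\label{frob}
J_K^R(b+c\,;\zeta,t)=J_K^R(b\,;\zeta,t)\,J_K^{R^*}(c\,;1,t^*).
\end{equation}
\end{theorem}

The system $R^*$ is the one in Lusztig's quantum Frobenius map
\cite{Lu}; it is proportional to $R$ or to $R^\vee$. For $\zeta=1$,
(\ref{frob}) is the evaluation formula of \cite{Ch3}. We prove $(v)$
in Section 2 and the other parts in Sections 3 and 4.

\section{\sc Roots of unity}
\subsection{\bf The Harish-Chandra series}
Let $\cD$ be the algebra of series $\sum c_{a,a'}X_a\sY_{a'}$
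supported in finitely many translates of $Q_+\times Q_+$. It contains
$\cS$. Put
$$
Z_a^{r,s}=q^{-rs\,a^2/2}X_{ra}\sY_{sa},\quad\hbox{so that}\quad
Z^{r,s}_aZ^{r,s}_{a'}=Z^{r,s}_{a+a'}.
$$
The algebra $\cD$ has automorphisms
$\theta_+:Z^{r,s}_a\mapsto Z_a^{r+s,s}$ and
$\theta_-:Z^{r,s}_a\mapsto Z_a^{r,r+s}$. The first is $\tau_+$ on
$\cS$. The second is the conjugation by the operator
$\nabla_0:X_a\mapsto q^{-a^2/2+(a,\rho_k)}X_a$. Set
$$
\de(X)=\prod_{\al>0}\frac{(t_\al X_\al;q_\al)_\infty}
{(X_\al;q_\al)_\infty},\quad
\de'(X)=\prod_{\al>0}\frac{(q_\al t_\al^{-1}X_\al;q_\al)_\infty}
{(q_\al X_\al;q_\al)_\infty},\quad E=\de\de'.
$$
By the $q$-binomial theorem, these power series have coefficients in
$\B$. For an interval $I\subset(0,\infty)$, let $E_I$ be the product
of $E(Z^{r,s})$ over coprime $r,s>0$ with $s/r\in I$. The slopes $s/r$
increase from left to right.

The next lemma is our computational tool. Slope-ordered products of
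this kind are familiar from wall-crossing; compare \cite{GM} in type
$A$ and \cite{Bou} in rank one.

\begin{lemma}\label{HC}
Let $\Psi=\de(X)E_{(0,\infty)}$ and $U_{r,s}=\de(X)E_{(0,s/r)}$.

(a) One has $\Psi=\sum_{\be\in Q_+}X_\be\Psi_\be(\sY)$, where
$\Psi_0=1$ and the $\Psi_\be$ are rational, with denominators
independent of $t$. For $f\in\cA$, $f(Y)=\Psi f(\sY)\Psi^{-1}$.

(b) For $H\in\cS$,
$\tau_-(H)=\Psi\,\theta_-(\Psi^{-1}H\Psi)\,\Psi^{-1}$.

(c) Extend $\tau_-$ to $\cD$ by this formula, and $\tau_+$ as
$\theta_+$. If $\gamma$ is a positive word in $\tau_\pm$ with first
column $(r,s)$, $s>0$, then
$\gamma(X_a)=U_{r,s}Z_a^{r,s}U_{r,s}^{-1}$.
\end{lemma}
{\it Proof.} We first {\em define\,} $\Psi=\sum X_\be\Psi_\be(\sY)$ by
$\Psi_0=1$ and $\mathsf m_\rho(Y)\Psi=\Psi\,\mathsf m_\rho(\sY)$. To
find $\Psi_\be$ recursively, one divides by
$\mathsf m_\rho(q^{-\be}\sY)-\mathsf m_\rho(\sY)$. The coefficients of
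$\sY_{\pm\rho}$ here are nonzero. By (D3), $\Psi_\be$ is therefore
regular at the point $0$ where all $\sY_{\al_i}=0$, and at the point
$\infty$ where all $\sY_{-\al_i}=0$. The coefficients of $\sY_{-\rho}$
and $\sY_\rho$ in $\mathsf m_\rho(Y)$ are $\de/\Ga_{-\rho}(\de)$ and,
by $W$-invariance, $\Ga_\rho(\de')/\de'$. So the extreme terms of the
equation give
$$
\Psi|_{\sY=0}=\de(X),\qquad \Psi|_{\sY=\infty}=\de'(X)^{-1}.
$$
The element $\Psi^{-1}f(Y)\Psi$ commutes with $\mathsf m_\rho(\sY)$.
Hence it does not involve $X$ and equals $f(\sY)$.

For generic $t$, the denominators do not vanish on any $X_a$,
$a\in P$. Thus $\Psi$ acts on series in $X$, and $\Psi(X_{w_0b})=P_b$
by uniqueness of the eigenfunction. So
$\nabla=\Psi\nabla_0\Psi^{-1}$ on $\cA$. It follows that
$\tau_-(H)\Psi$ and $\Psi\theta_-(\Psi^{-1}H\Psi)$ agree on all
$X_{w_0b}$. Their coefficients are rational in $\sY$, which gives (b).

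Let $Z=Z^{1,1}$ and $V=\Psi\theta_-(\Psi)^{-1}$. The relation
$\tau_+(f(Y))=\tau_-(f)$ says that $\theta_+(\Psi)^{-1}V$ commutes
with all $f(Z)$, $f\in\cA$. Give $X_a\sY_{a'}$ the degree $a-a'$. A
homogeneous element of nonzero degree does not commute with all
$f(Z)$. So $V=\theta_+(\Psi)M(Z)$ for a power series $M$.

This formula shows that $V$ has degrees in $Q_+$ and that $M(Z)$ is
its part of degree $0$. In particular, the coefficient of each $X_\be$
in $V$ is a polynomial in $\sY$. We may thus compute $V$ by expanding
at $\sY=\infty$. In that expansion $\Psi$ and $\theta_-(\Psi)$ have
degrees in $Q_+$, and their parts of degree $0$ are $1$ and
$\de'(Z)^{-1}$. Hence $M=\de'$, and $\Psi'=\de(X)^{-1}\Psi$ satisfies
$$
\Psi'=\theta_+(\Psi')\,E(Z)\,\theta_-(\Psi').
$$
All monomials $X_\be\sY_{\be'}$ in $\Psi'-1$ have $\be\neq0\ne\be'$,
and $\theta_\pm$ increase the height of $\be+\be'$ for such monomials.
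So the equation has only one solution of this form, namely
$E_{(0,\infty)}$. This proves (a).

Finally, $\tau_-=\operatorname{Ad}(V)\,\theta_-$ and
$V=U_{1,1}\de'(Z)$. Part (c) follows by induction from
$\theta_+(U_{r,s})=U_{r+s,s}$ and $V\theta_-(U_{r,s})=U_{r,r+s}$. \sq

\begin{corollary}\label{INT}
One has $J_K(b)\in\Z_q[t_\nu^{\pm1}]$.
\end{corollary}
{\it Proof.} Let $s>0$. By (c),
$q^{rs\,b^2/2-s(b,\rho_k)}P_b^{r,s}(1)$ has coefficients in
$\Q(q,t_\nu)$ and support in $rb+Q$. So the coefficients of
$g_b^{rs}(P_b^\circ)^{r,s}(1)$ in the basis $P_c^\circ$ lie in
$q^{(rs+s+1-r)(b,\rho_k)}\Q(q,t_\nu)$. The number $rs+s+1-r$ is even.
By induction, $J_K(b)\in\Q(q,t_\nu)$. Now use polynomiality, (D1) and
Gauss's lemma. \sq

\subsection{\bf Proof of Part (v)}
Fix $\log\zeta$. Starred objects refer to $R^*$ at $q=1$ with
parameters $t^*$, and unstarred ones to $R$ at $q=\zeta$. The
parameters $t_\nu$ remain generic, so by (D1) both families of
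Macdonald polynomials are defined and are bases. For $a\in P^*$, the
monomial $q^{(a,\rho_k)}$ is the same for both systems. Also
$$
\zeta^{(Q^*,P)}=\zeta^{(Q,P^*)}=1,\qquad
\zeta^{\be^2/2}=1\ \hbox{ for }\be\in Q^*.
$$
Thus $X_\be,\sY_\be$ are central for $\be\in Q^*$. The map
$\Fr:\cD^*\to\cD$, $X_a\sY_{a'}\mapsto X_a\sY_{a'}$, is linear over
these elements.

Let $Z=Z^{r,s}$ and $j=(\al^\vee,ra'-sa)$. For generic $q$, the
conjugation by $(uZ_\al;q_\al)_\infty$ sends $X_a\sY_{a'}$ to
$X_a\sY_{a'}(uZ_\al;q_\al)_j^{-1}$. This formula can be specialized.
If $a,a'\in P^*$, then $j=N_\al j^*$, where $j^*$ is the corresponding
number for $R^*$, and at $q=\zeta$
$$
(uZ_\al;q_\al)_j=(1-u^{N_\al}Z_{N_\al\al})^{j^*}.
$$
Take $u=1,q_\al,t_\al,q_\al/t_\al$. We see that the conjugations by
$\Psi$ and $U_{r,s}$ specialize, and that $\Fr$ intertwines them with
their starred versions. For a symmetric $f$ supported in $c+Q^*$ and
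$s>0$, Lemma \ref{HC} gives
\begin{equation}\label{frops}
f(Y^{-1})=\Fr\bigl(f(Y^{-1})^*\bigr),\qquad
f^{r,s}=\zeta^{-rs\,c^2/2}\,\Fr\bigl((f^{r,s})^*\bigr).
\end{equation}

Let $f=P_c^{*\circ}$. By (\ref{frops}), the coefficients $c_a$ in
(\ref{pieri}) are the same for $R$ and $R^*$. They depend only on the
$X_\be$ with $\be\in Q^*$, so $c_a(q^{b+\rho_k})=c_a(q^{\rho_k})$.
Formula (\ref{pieri}) for $R^*$ and $b=0$ shows that this is $1$ for
$a=c$ and $0$ otherwise. Therefore
\begin{equation}\label{steinberg}
P^\circ_{b+c}=P_c^{*\circ}\,P_b^\circ .
\end{equation}

It remains to prove $\cJ_K(fp)=\cJ_K^*(f)\cJ_K(p)$ for symmetric $f,p$
with $f$ supported in $P^*$. This is clear for the unknot. For the
inductive step, assume $s>0$ and take $f=P_c^{*\circ}$, $p=P_b^\circ$.
The operator $f^{r,s}$ involves only the shifts $\Ga_a$ with
$a\in sc+Q^*$. They all act on $p^{r,s}(1)$, which is supported in
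$rb+Q$, by $\zeta^{-rs(b,c)}$. Hence
$$
(fp)^{r,s}(1)=\zeta^{-rs(c^2/2+(b,c))}\,
(f^{r,s})^*(1)\cdot p^{r,s}(1).
$$
Since $g_{b+c}=\zeta^{c^2/2+(b,c)}g_b\,g_c^*$, the claim follows from
(\ref{defJ}), (\ref{steinberg}) and the claim for $K'$. \sq

\section{\sc Negative integral parameters}
In this section $k_\nu=-m_\nu$ with $m_\nu\in\Z_+$, and $\vr=-\rho_k$.
We take for $q$ a transcendental real number greater than $1$. Complex
exponents $a\in\C^n$ are now allowed in $\cD$. ``Generic'' means
outside a countable union of proper analytic subsets.

\subsection{\bf Baker-Akhiezer functions}
An entire function $p(z)$ is {\em quasi-invariant\,} if
$$
p(z+j\al/2)=p(z-j\al/2)\quad\hbox{when } q^{(\al,z)}=1,\quad
\al\in R,\ 1\le j\le m_\al.
$$
Such functions form an algebra containing $q^{\pm z^2/2}$. We use the
following results from \cite{Cha} and \cite[Sections 3, 5]{CE}, in the
self-dual case $R'=R$, with $\psi$ rescaled by a constant.
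\smallskip

(B1) There is a function
$\psi_\mu(z)=\psi(\mu,z)=X_\mu\sum_a\mathsf d_a(\mu)X_a$, where $a$
runs over $(\vr+Q)\cap\operatorname{conv}(W\vr)$, which is
quasi-invariant in $z$. Its lowest coefficient is
$\mathsf d_{-\vr}(\mu)=\mathsf d(\mu):=q^{(\mu,\vr)}\de(q^{-\mu})$.
It is unique, and
$\psi(\mu,z)=\psi(z,\mu)=\psi(w\mu,wz)$ for $w\in W$.

(B2) One has $f(Y^{-1})\psi_\mu=f(q^\mu)\psi_\mu$ for the orbit sum
$f$ of short roots.

(B3) For any $\mu$, one has
$q^{-z^2/2}\psi_\mu(z)=\int\psi_x(z)\,\sigma_\mu(x)\,dx$. The integral
is over a translate of $\sqrt{-1}\,\R^n$, on which $\sigma_\mu$ has
Gaussian decay.
\smallskip

Here (B3) is what we need from the Cherednik-Macdonald-Mehta identity
of \cite[Section 5]{CE}. We apply that identity with the base
$q^{-1}<1$, whose Baker-Akhiezer function is proportional to
$\psi(-\mu,z)$.

Note that $\sY_a(X_{\mu-\vr})=q^{-(a,\mu)}X_{\mu-\vr}$. For generic
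$\mu$, the equation in (B2) determines a series from its lowest term.
Hence
\begin{equation}\label{psiPsi}
\psi_\mu=\mathsf d(\mu)\,\Psi(X_{\mu-\vr}).
\end{equation}
So (B2) holds for all $f\in\cA$ and, by continuity, all $\mu$.

Suppose that $\mu=\vr+w_0b$ is dominant and that the binomials in (D1)
for $P_b$ do not vanish. This holds for $b=0$, and for any fixed $b$
when all $m_\nu\gg0$. Then $\psi_\mu=\mathsf d(\mu)P_b$. Otherwise the
difference would be a joint eigenfunction with a minimal exponent
$\mu-\vr+\be$, $0\ne\be\in Q_+$. This forces $\mu+\be\in W\mu$, which
is impossible for dominant $\mu$.

In particular $\psi_\vr$ is the constant $C=\mathsf d(\vr)\ne0$. Using
the symmetry of $\psi$, we obtain
\begin{equation}\label{psieval}
\psi_\mu(q^{\rho_k})=C\ \hbox{ for all }\mu,\qquad
\psi_{\vr+w_0b}=C\,P_b^\circ\ \hbox{ for } m_\nu\gg0.
\end{equation}

The next lemma follows the uniqueness argument of \cite{Cha}.

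\begin{lemma}\label{SPAN}
For generic $\xi$, every quasi-invariant $p\in X_\xi\C[Q]$ is a finite
linear combination of the $\psi_\mu$ with $\mu\in\xi+\vr+Q$.
\end{lemma}
{\it Proof.} Let $p=\sum p_aX_a\neq0$. The conditions on the
hyperplane $(\al,z)=0$ split over the $\al$-strings of exponents. On
each string they read $\sum p_a(u_a^j-u_a^{-j})=0$ for
$1\le j\le m_\al$, where $u_a=q^{(a,\al)/2}$. The maximal minors of
this system are $\prod(u_a-u_a^{-1})$ times Vandermonde determinants
in $u_a+u_a^{-1}$. They are nonzero for generic $\xi$. So a string
that meets the support of $p$ contains at least $m_\al+1$ of its
points.

Let $\Pi\subset\xi+\R^n$ be the Newton polytope of $p$. At a generic
point $v$ of $\al^\perp$, the gradient of its support function jumps
by at least $m_\al\al$. The support function of
$\operatorname{conv}(W\vr)$ is $\frac12\sum_{\al>0}m_\al|(\al,v)|$, so
the difference of the two is convex. Thus $\operatorname{conv}(W\vr)$
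is a Minkowski summand of $\Pi$.

Let $a$ be the vertex of $\Pi$ that is minimal for a generic dominant
functional. Then the support of $\psi_{a+\vr}$ lies in $\Pi$.
Subtracting a multiple of $\psi_{a+\vr}$ removes this vertex. Conclude
by induction on the number of points of $\xi+Q$ in $\Pi$. \sq

\subsection{\bf Admissible operators}
Consider finite sums
$$
D=X_\xi\sum_{a\in Q}c_a(X)\,\Ga_{\xi'+a}\qquad(\xi,\xi'\in\C^n),
$$
where the $c_a$ lie in $\C[Q]$ localized at all $1-uX_\al$, $u\in\C$.
Call $D$ {\em admissible\,} if every $D\psi_\mu$ is quasi-invariant.
Then $q^{-(\mu,z-\xi')}X_{-\xi}D\psi_\mu$ is a Laurent polynomial in
$X$ and $q^\mu$. It suffices to check admissibility for generic $\mu$,
since divisibility by a fixed denominator is a closed condition.
Multiplication by any $\psi_\la$ is admissible.

\begin{lemma}\label{ADM}
The automorphisms $\tau_\pm$ of $\cD$ preserve the set of admissible
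operators, and commute on it with the action of $W$.
\end{lemma}
{\it Proof.} By (B3), $D(q^{-z^2/2}\psi_\mu)$ is a locally uniformly
convergent integral of the quasi-invariants $D\psi_x$. So it is
quasi-invariant, and so is its product with $q^{z^2/2}$. This settles
$\tau_+$.

For $\tau_-$ we use the bispectral involution. For generic $\mu$,
Lemma \ref{SPAN} gives a finite expansion
$$
D\psi_\mu=\sum_{a\in Q}c^\flat_a(\mu)\,\psi_{\mu+\xi+a}.
$$
The coefficients are found recursively from the lowest term, dividing
only by the $\mathsf d(\mu+\xi+a)$. So $q^{(\mu,\xi')}c_a^\flat(\mu)$
is a rational function of $q^\mu$ of the allowed kind. Only finitely
many $c_a^\flat$ are nonzero, since a generic $\mu$ avoids the zeros
of all the nonzero ones.

Put $D^\flat=\sum c_a^\flat(z)\Ga_{-\xi-a}$. The symmetry of $\psi$
gives $(D^\flat\psi_x)(z)=(D\psi_z)(x)$. For generic $x$, the right
side is a finite combination of the functions $\psi_{x-\xi'-a}(z)$.
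Thus $D^\flat$ is admissible. The same identity determines $D^\flat$,
so $\flat$ is an involution commuting with $W$.

The admissible operator $D'=(\tau_+(D^\flat))^\flat$ satisfies
$$
D'\psi_\mu=\sum_a q^{\mu^2/2-(\mu+\xi+a)^2/2}\,
c_a^\flat(\mu)\,\psi_{\mu+\xi+a}.
$$
We have $\nabla_0X_{\mu-\vr}=q^{(\vr^2-\mu^2)/2}X_{\mu-\vr}$. By
(\ref{psiPsi}), the last formula means that
$\Psi^{-1}D'\Psi=\theta_-(\Psi^{-1}D\Psi)$. So $D'=\tau_-(D)$. \sq

\subsection{\bf One polynomial for all colors}
The series $\Phi_K$ below does not depend on $m$. It is an analog of
the two-variable series of Gukov and Manolescu \cite{GuM}.

\begin{proposition}\label{KEY}
There are even integers $d,e$ and a series
$\Phi_K\in\B[[y_{\al_1},\dots,y_{\al_n}]]$ with constant term $1$ that
have the following properties.

(a) For every $m$, the series
$$
F_{K,m}=q^{e\vr^2}X_{d\vr}\,\Phi_K\quad\hbox{at }\
y_a=X_{-a},\ t_\nu=q_\nu^{-m_\nu},
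$$
lies in $\Z_q[Q]^W$. At $q=1$ it equals
$\prod_{\al>0}\Delta_K(X_\al)^{m_\al}$.

(b) Given $b$, one has $J_K(b)=F_{K,m}(q^{b-\vr})$ when all
$m_\nu\gg0$.

(c) Put $q=\exp h$ and $t_\nu=\exp\varkappa_\nu$, with $h,\varkappa_\nu$
independent. Then $h\log\Phi_K$ has coefficients in
$\Q[[h,\varkappa_\nu]]$.
\end{proposition}
{\it Proof.} For the unknot take $d=e=0$ and $\Phi=1$. To pass to the
mirror image, put $F_{\bar K,m}=\bar F_{K,m}(X^{-1})$. By
$W$-invariance, this amounts to applying the bar and
$y_a\mapsto y_{-w_0a}$ to $\Phi_K$, and changing the sign of $e$. So
let $K$ be the $(r,s)$-cable of $K'$ with $s>0$, and let
$d',e',\Phi_{K'}$ be given. Write $F'=F_{K',m}$, $U=U_{r,s}$,
$Z=Z^{r,s}$.
\smallskip

{\sf Finiteness and symmetry.}
By Lemmas \ref{HC}(c) and \ref{ADM}, the operator
$U\psi_\la(Z)U^{-1}$ is admissible. Since $1=\psi_\vr/C$, the function
$$
v_\la=U\psi_\la(Z)U^{-1}(1)\in X_{r(\la-\vr)}\C[Q]
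$$
is quasi-invariant, and $v_{w\la}(wz)=v_\la(z)$. For generic $\la$,
Lemma \ref{SPAN} gives a finite sum
$v_\la=\sum_ac_a(\la)\psi_{r\la+a}$, where $c_{wa}(w\la)=c_a(\la)$.

In $U^{\pm1}$, the coefficient of each $X_\be$ is a polynomial in
$\sY$. So $q^{rs\la^2/2}X_{-r\la}F'(Y^{-1})v_\la$ is a series in $X$
whose coefficients are Laurent polynomials in $q^\la$. By (B2) it is
finite for generic $\la$, so almost all its coefficients vanish
identically. We can therefore define a Laurent polynomial $F$ by
\begin{equation}\label{defF}
F(q^\la)=q^{rs(\la^2-\vr^2)/2}\,C^{-1}
\bigl(F'(Y^{-1})v_\la\bigr)(q^{\rho_k})\quad\hbox{for all }\la.
\end{equation}
For generic $\la$, (\ref{psieval}) gives
\begin{equation}\label{sumF}
F(q^\la)=q^{rs(\la^2-\vr^2)/2}\sum_ac_a(\la)\,F'(q^{r\la+a}).
\end{equation}
Hence $F$ is $W$-invariant.

Take $\la=\vr+w_0b=w_0(b-\vr)$ and $m_\nu\gg0$. Then
$q^{(\la^2-\vr^2)/2}=g_b$ and $v_\la=C(P_b^\circ)^{r,s}(1)$. The
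latter is a combination of the $P_c^\circ$ for $c$ in a finite set
independent of $m$. For these $c$, induction gives
$(F'(Y^{-1})P_c^\circ)(q^{\rho_k})=J_{K'}(c)$. Comparing (\ref{defF})
with (\ref{defJ}), we get $F(q^{b-\vr})=J_K(b)$. This is (b), once we
show that $F$ has the form stated in (a).
\smallskip

{\sf Integrality.}
Put $y_a=q^{-(a,\la)}$ and $\kappa=\la-\vr$. By (\ref{psiPsi}), the
sum in (\ref{sumF}) is the sum of the coefficients of the finite
series
\begin{equation}\label{finser}
F'(\sY^{-1})\,\sY_\vr\,\de(\sY)^{-1}\,\Psi^{-1}(v_\la).
\end{equation}
We expand these coefficients at $y=0$. Write
$\Psi\de(\sY)=\Omega(X,\sY)$, with all $X$ on the left. Then
$\psi_\la=q^{(\la,\vr)}X_\kappa\,\Omega(X,y)$. Next,
$$
Z_\kappa U^{-1}(1)=q^{-rs\kappa^2/2-s(\kappa,\vr)}X_{r\kappa}\,u,
$$
where $u$ is obtained from $U^{-1}(1)$ by
$X_a\mapsto q^{s(a,\vr)}y_{sa}X_a$. After $X_{r\kappa}$ is moved to
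the left, the operators $\sY_a$ become
\begin{equation}\label{Yact}
\sY_a=y_{ra}\,q^{(r-1)(a,\vr)}\,\Ga_a .
\end{equation}
Finally, $\Psi^{-1}U=E_{[s/r,\infty)}^{-1}$ and
$F'(\sY^{-1})=q^{e'\vr^2}\sY_{-d'\vr}\Phi_{K'}(\sY)$. Substitute all
this in (\ref{finser}) and collect the scalar factors. We obtain
$F(q^\la)=q^{d(\la,\vr)+e\vr^2}\Phi_K(y)$, where
$$
d=rd'+(r-1)(s-1),\qquad e=e'-(r-1)(d'+s-1),
$$
and, with the convention (\ref{Yact}),
\begin{equation}\label{Phi}
\Phi_K=\Bigl[\Ga_{(1-d')\vr}\,\Phi_{K'}(\sY)\,\de(\sY)^{-1}\,
E_{[s/r,\infty)}^{-1}\,\Omega(Z,y)\,(u)\Bigr]_{X=1}.
\end{equation}

The integers $d,e$ are even, so $d\vr\in Q$ and $e\vr^2\in\Z$. In
(\ref{Phi}), $\vr$ enters only through $q^{(\be,\vr)}$ for $\be\in Q$,
which is a monomial in the $t_\nu$. Read in this way, $u$ lies in
$\B[X_{\al_i}][[y_{\al_i}]]$. All the operators in (\ref{Phi}) act on
this ring, because each $\sY_{\al_i}$ carries a positive power of
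$y_{\al_i}$. Hence (\ref{Phi}) defines a series over $\B$ with
constant term $1$, independent of $m$. So $F=F_{K,m}\in\Z_q[Q]^W$.

Put $t_\nu=q_\nu^{-m_\nu}$ and then $q=1$. Then
$\de=\prod(1-X_\al)^{m_\al}$ and $E=1$, and (\ref{Phi}) becomes
$$
\Phi_K(y)=\Phi_{K'}(y^r)\,
\frac{\de(y)\,\de(y^{rs})}{\de(y^r)\,\de(y^s)} .
$$
With (\ref{alex}), this completes (a).
\smallskip

{\sf Part (c).}
Let $\mathfrak n$ be the ideal generated by all $X_{\al_i},y_{\al_i}$
in the ring $\Q[[h,\varkappa_\nu]][[X_{\al_i},y_{\al_i}]]$. Let
$D=\sum_{a\in Q}p_a\Ga_a$ be an $\mathfrak n$-adically convergent sum
with $p_a\in\mathfrak n$. Then $\exp(D/h)$ preserves the set
$\exp(\mathfrak n/h)$. Indeed, for $\phi\in\mathfrak n$ the series
$\phi_\epsilon=h\log\bigl(\exp(\epsilon D/h)\exp(\phi/h)\bigr)$
satisfies
$$
\partial_\epsilon\phi_\epsilon=\sum_ap_a
\exp\bigl((\Ga_a\phi_\epsilon-\phi_\epsilon)/h\bigr).
$$
Since $\Ga_a-1$ is divisible by $h$, induction on the degree in $X,y$
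shows that $\phi_\epsilon$ has no pole in $h$.

The logarithms of $\de$ and $E$ have at most simple poles in $h$.
Hence $U^{-1}(1)$ and $u$ lie in $\exp(\mathfrak n/h)$. So does
$\Omega(X,y)$, which is $\Psi\de(\sY)(1)$ for $\sY_a=y_a\Ga_a$. The
first operator in (\ref{Phi}) rescales $X$ by monomials in $t_\nu$,
and all the others are products of operators $\exp(D/h)$. This
gives (c). \sq

\section{\sc Arbitrary parameters}
\subsection{\bf Proof of Parts (iii) and (iv)}
Substitute $\varkappa_\nu=-h\nu m_\nu$ in Proposition \ref{KEY}(c).
Then
$$
\log(q^{e\vr^2}\Phi_K)=\sum_{j\ge-1}h^j\phi_j,\qquad
\phi_j\in\Q[[y]][m_\nu],\quad \deg_m\phi_j\le j+1 .
$$
Here $\phi_{-1}=0$, since $F_{K,m}$ is regular at $q=1$.
Exponentiation gives, for all $m_\nu\in\Z_+$,
\begin{equation}\label{Fexp}
F_{K,m}=\prod_{\al>0}\Delta_K(X_\al)^{m_\al}\sum_{j\ge0}h^jG_j(m),
\qquad G_0=1,\quad\deg_mG_j\le2j .
\end{equation}
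A polynomial of degree at most $2j$ is a $\Q[m_\nu]$-linear
combination of its values at the integral points with $m_\nu\ge0$ and
$\sum m_\nu\le2j$. At these points,
$G_j\prod_{\al>0}\Delta_K(X_\al)^{2j}$ lies in $\Q[Q]^W$ by
(\ref{Fexp}). Therefore
$$
\cP_j=G_j(-k)\prod_{\al>0}\Delta_K(X_\al)^{2j}\in\Q[k_\nu][Q]^W .
$$

Fix $b$. Both sides of (\ref{loop}) lie in $\Q[k_\nu][[h]]$. They
agree for all integers $k_\nu\ll0$ by Proposition \ref{KEY}(b), so
they are equal. This is $(iv)$. Now put $k=-m$ in (\ref{loop}) for
{\em any\,} $m_\nu\in\Z_+$. By (\ref{Fexp}),
$J_K(b)=F_{K,m}(q^{b+\rho_k})$ for all $b$. This is $(iii)$. \sq

\subsection{\bf Proof of Parts (i) and (ii)}
The system (\ref{newton}) is triangular. By Corollary \ref{INT}, it
has a unique solution $H_c\in\Q(q)[t_\nu^{\pm1}]$, and $H_c$ depends
only on the $J_K(b)$ with all $b_i\le c_i$.

Let $k_\nu\in-\Z_+$. Since $X_{\al_i}(q^{b+\rho_k})=t_{\al_i}q_i^{b_i}$,
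Part $(iii)$ expresses $J_K(b)$ as a Laurent polynomial over $\Z_q$ in
$x_i=q_i^{b_i}$. Reduce it modulo the polynomials
$\prod_{j=0}^{c_i}(x_i-q_i^j)$, which are monic with invertible
constant terms. The result is a $\Z_q$-linear combination of the
products in (\ref{newton}). So $H_c\in\Z_q$ for these $k$, and
Lemma \ref{BLEM} gives $(i)$.
\smallskip

{\sf Integral $k$.} Fix $k_\nu\in\Z$. Let $L\subset\Z_q^S$ be the
module of value vectors of the $F\in\Z_q[Q]^W$. Let $\mathfrak a$ be
a power of a maximal ideal of $\Z_q$. The ring $\Z_q/\mathfrak a$ is
finite, so there are integers $k'_\nu\le0$ with
$q^{k'_\nu}\equiv q^{k_\nu}$ modulo $\mathfrak a$. Part $(iii)$ for
$k'$ and Corollary \ref{INT} show that
$(J_K(b))_{b\in S}\in L+\mathfrak a\Z_q^S$. By Krull's intersection
theorem, this vector lies in $L$. This proves $(ii)$ for integral
$k_\nu$.
\smallskip

{\sf One free parameter.} Substitute $k_\nu=p_\nu k+p'_\nu$. The value
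vectors of $\Z[Q]^W$ span a finitely generated module over
$\Z_q[t^{\pm1}]$. So (\ref{interp}) reduces to a finite linear system,
which we have just solved for every integer $k$. The following lemma
completes the proof of Theorem \ref{MAIN}. It is a $q$-analog of the
strong Skolem property of integer-valued polynomials; see \cite{CC}.

\begin{lemma}
A finite system of linear equations over $\B_1$ is solvable in $\B_1$
if it is solvable in $\Z_q$ at $t=q^{-j}$ for all $j\gg0$.
\end{lemma}
{\it Proof.} Let $\mathcal G$ be the ring of sequences in $\Z_q$
modulo those that are eventually zero. Map $\B_1$ to $\mathcal G$ by
taking values at $t=q^{-j}$. By Lemma \ref{BLEM}, this map is
injective modulo every ideal of $\Z_q$. Since $\Z_q$ is Noetherian,
$\mathcal G$ is $\Z_q$-flat. Hence $M=\mathcal G/\B_1$ and $\B_1$ are
$\Z_q$-flat.

We will show that $M$ is flat over $\B_1$. Then
$L\to L\otimes_{\B_1}\mathcal G$ is injective for every $\B_1$-module
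$L$. The lemma follows on taking for $L$ the cokernel of the matrix of
the system.

First let $\F$ be the residue field of a prime $\mathfrak p$ of
$\Z_q$. We claim that $M\otimes\F$ is flat over $\B_1\otimes\F$, where
the tensor products are over $\Z_q$. If $\F$ is finite, then
$x^{|\F|}=x$ holds in $\B_1\otimes\F$, so all its modules are flat.
Otherwise $\mathcal G\otimes\F$ consists of the germs of sequences in
$\F$ that have a common denominator in $\Z_q/\mathfrak p$. There are
two cases.

Suppose that $q$ is not a root of unity in $\F$. Then
$\B_1\otimes\F=\F[t^{\pm1}]$, and we must show that $M\otimes\F$ is
torsion-free. By B\'ezout's identity, it suffices to show that $f\ne0$
is a monomial if the values $1/f(q^{-j})$, $j\gg0$, have a common
denominator. Assume that it is not a monomial. If $q$ is
transcendental over the prime field, the difference between the top
and bottom degrees of $f(q^{-j})$ in $q$ is unbounded, a
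contradiction. If $q$ is an algebraic number, let $\vartheta\ne0$ be a
root of $f$. Then all $\vartheta q^j$ and $1-\vartheta q^j$, $j\gg0$,
are $\Sigma$-units for one finite set $\Sigma$ of places of a number
field. But $x+y=1$ has only finitely many solutions in $\Sigma$-units;
see \cite{EG}.

Suppose that $\F$ has characteristic $0$ and that $q$ has finite order
$N$. By the $q$-Lucas theorem, $\B_1\otimes\F$ consists of the
sequences that are polynomial in $j$ on each class modulo $N$. So it
is a product of $N$ copies of $\F[j]$. If the values $1/f(j)$ have a
common denominator on such a class, then the norms of the $f(j)$ are
bounded and $f$ is constant. Again there is no torsion. This proves
the claim.

Call a $\B_1$-module $L$ {\em good\,} if $\Tor_i^{\B_1}(L,M)=0$ for
all $i>0$. If some module is not good, choose one, $L$, whose
annihilator $\mathfrak p$ in $\Z_q$ is maximal possible. Then
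$\mathfrak p$ is prime. Indeed, if $xy\in\mathfrak p$ and
$x,y\notin\mathfrak p$, then $xL$ and $L/xL$ are good, hence so is
$L$. The kernel and cokernel of $L\to L\otimes\F$ are directed unions
of modules with larger annihilators, so they are good. The module
$L\otimes\F$ is good by the claim and the $\Z_q$-flatness of $\B_1$
and $M$. The long exact sequences now show that $L$ is good, a
contradiction. \sq

\subsection{\bf Examples and sharpness}\label{sec:ex}
{\sf The ring $\B$ cannot be reduced.}
Let $R=A_1$, $K=T(3,2)$, $x=X_\al$ and $b\in\Z_+$. The trefoil formula
in \cite[Section 2.6]{Ch3} reads
$J_K(b)=\sum_j\binom bj_q(t;q)_j\,q^{bj}t^{b+j}$. We use the classical
transformation \cite[Section 1.13]{KLS}
$$
\sum_j\binom bj_q(u;q)_j\,v^ju^{b-j}=
\sum_jq^j\,\frac{(q^{-b};q)_j(u;q)_j(v;q)_j}{(q;q)_j}
$$
with $u=t$ and $v=q^bt^2$. It gives
\begin{equation}\label{tref}
J_K(b)=\sum_{j\ge0}q^j\,\frac{(t;q)_j}{(q;q)_j}\,
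(tx;q)_j\,(t/x;q)_j\quad\hbox{at } x=q^bt .
\end{equation}
The products $(tx;q)_j(t/x;q)_j$ form a basis of
$\Z_q[t^{\pm1}][Q]^W$, and they vanish at $x=q^bt$ exactly for $b<j$.
So any ring between $\Z_q[t^{\pm1}]$ and $\Q(q,t)$ over which $(ii)$
holds contains all $(t;q)_j/(q;q)_j$. Hence it contains $\B$.

For $k=1$, (\ref{tref}) is Habiro's formula. For $k=-1$ it terminates
and gives $F=q^{-1}(x+x^{-1})-q^{-2}$, a deformation of
$\Delta_K=x-1+x^{-1}$. With $\sigma=x+x^{-1}-2$, the first correction
in $(iv)$ is
$$
\cP_1=-\tfrac12\,k\sigma-\tfrac12\,k^2(3\sigma+2\sigma^2).
$$

{\sf Color exchange at roots of unity.}
Specialize $q$ to a unit of any commutative ring, and each $t_\nu$ to
an integral power of $q_\nu$. Part $(ii)$ shows that $J_K(b)=J_K(c)$
if, for some $w\in W$,
\begin{equation}\label{exch}
q^{(b+\rho_k-w(c+\rho_k),\,\al)}=1\quad\hbox{for all }\al\in R.
\end{equation}
For instance, take the ring $\Z[q]/(q^N-1)$. If the $k_\nu$ are
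integers and all the exponents in (\ref{exch}) are divisible by $N$,
then $J_K(b)\equiv J_K(c)$ modulo $q^N-1$.

At roots of unity the condition on $t$ cannot be omitted. For $A_4$
and the trefoil, $J_K(\om_1)=t^4(1+qt-qt^5)$, again by
\cite[Section 2.6]{Ch3}. Let $q=1$ and let $t$ be a primitive cube
root of unity. Then (\ref{exch}) holds for $b=\om_1$, $c=0$ and the
transposition $w=(14)$, but $J_K(\om_1)=-2$ and $J_K(0)=1$. So the
extension of color exchange to roots of unity in
\cite[Theorem 1.2(iii)]{Ch3} must be understood as a statement about
limits of solutions of (\ref{exch}) in which $q$ is not a root of
unity.

\end{document}
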